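\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Total masses for general Toda systems]
{A short proof of the total mass formula for general Toda systems with singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karmakar, Lin, Nie and Wei expressed the total masses and the behavior at
infinity of solutions to the Toda system of a simple Lie algebra, with a
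singular source at the origin, through the longest element of the Weyl group.
We give a short and self-contained proof of their theorem.

The earlier proofs first determine the solutions by means of the
Drinfeld-Sokolov gauge. We instead apply Liouville's theorem to one matrix
coefficient of the parallel transport between two points. This gives an
identity between two exponential sums, and the theorem follows by comparing
their growth rates.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\fg$ of rank $n$, with Cartan matrix
$(a_{ij})$. We study the Toda system on $\br^2=\bc$
\begin{equation}\label{Toda}
\begin{cases}
\displaystyle \Delta u_i+4\sum_{j=1}^n a_{ij}e^{u_j}=4\pi\gamma_i\delta_0,
   & \gamma_i>-1,\\[2mm]
\displaystyle \int_{\br^2}e^{u_i}\,dx<\infty, & 1\le i\le n.
\end{cases}
\end{equation}
A solution consists of real functions $u_i\in C^2(\bc\setminus\{0\})$ which
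have these finite integrals, solve the equations away from the origin, and
satisfy $u_i=2\gamma_i\log|z|+O(1)$ as $z\to0$. Its total masses are
\begin{equation*}
\sigma_i(u)=\frac{4}{2\pi}\int_{\br^2}e^{u_i}\,dx,\qquad 1\le i\le n.
\end{equation*}
Such solutions are the limit profiles in the blowup analysis of Toda systems on
compact surfaces, and their masses enter the a priori estimates there
(see \cite{LYZ}).

For $\fg=\mathfrak{sl}_2$, \eqref{Toda} is the Liouville equation, whose
solutions were found by Chen and Li \cite{CL} when there is no source and by
Prajapat and Tarantello \cite{PT} in general. Type $A_n$ was settled by Jost
and Wang \cite{JW} without sources and by Lin, Wei and Ye \cite{LWY} with
sources. Type $G_2$ is due to Ao, Lin and Wei \cite{ALW}, and types $B_n$ and
$C_n$ to Nie \cite{NieBC}. Karmakar, Lin, Nie and Wei \cite{KLNW} then computed
the masses for every $\fg$.

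To state their result, let $(a^{ij})$ be the inverse of the Cartan matrix and
put
\[
U_i=\sum_{j=1}^n a^{ij}u_j,\qquad \gamma^i=\sum_{j=1}^n a^{ij}\gamma_j .
\]
Let $\fh_0$ be the real Cartan subalgebra, and let $\la\cdot,\cdot\ra$ be the
pairing of its dual with it. We write $\alpha_i$ for the simple roots,
$\omega_i$ for the fundamental weights, and $\kappa$ for the longest element of
the Weyl group. Define $w_0\in\fh_0$ by
\begin{equation*}
\la\alpha_i,w_0\ra=1+\gamma_i>0,\qquad 1\le i\le n.
\end{equation*}
Our purpose is to give a simpler proof of the following theorem, the main
result of \cite{KLNW}.

\begin{theorem}\label{mainthm}
For every solution $u$ of \eqref{Toda} and $1\le i\le n$,
\begin{gather}
U_i(z)=2\big(\gamma^i-\la\omega_i-\kappa\omega_i,w_0\ra\big)\log|z|+O(1)
  \quad\text{as } z\to\infty,\label{asymp}\\
\sigma_i(u)=2\la\omega_i-\kappa\omega_i,w_0\ra.\label{mass}
\end{gather}
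If all the $\gamma_j$ are nonnegative integers, then each $\sigma_i(u)$ is an
even integer.
\end{theorem}

Since $-\kappa$ permutes the simple roots, we may write
$-\kappa\alpha_j=\alpha_{j^*}$. The result then takes an explicit form (compare
\cite[Theorem 1.2 and Corollary 1.3]{KLNW}).

\begin{theorem}\label{explicit}
Every solution of \eqref{Toda} satisfies
$u_i=-2(2+\gamma_{i^*})\log|z|+O(1)$ as $z\to\infty$, and
$\sigma_i(u)=2\sum_{j=1}^n a^{ij}(2+\gamma_j+\gamma_{j^*})$.
\end{theorem}

The proof in \cite{KLNW} first establishes a formula for all solutions. It uses
the DPW method, the $W$-invariants given by the Drinfeld-Sokolov gauge
\cite{DS}, and estimates of Brezis-Merle type \cite{BM}. The formula is then
expanded at infinity, and Kostant's work on the Toda lattice \cite{Kos} shows
that the leading coefficient is not zero. Recently Li, Mu, Nie, Shi, Wei and Xu
\cite{LMN} recovered the mass formula from a geometric classification of the
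solutions, assuming only one finite mass. They use an extension theorem for
curves in the flag variety and, again, the Drinfeld-Sokolov normal form. For
local blowup masses, Nie \cite{NieW} obtains a Weyl orbit relation without
classifying solutions. His argument rests on the $W$-invariants, on asymptotics
for derivatives of all orders, and on the restriction theorems of Chevalley and
Kostant.

Our proof of Theorem \ref{mainthm} needs no formula for the solutions, no
normal form and no invariant theory, and it involves the asymptotics of first
derivatives only. Apart from the Frobenius theorem and elementary function
theory, it uses just the facts on representations listed in subsection
\ref{notations}.

Let $V_i$ be the $i$th fundamental representation with its standard Hermitian
product $\{\cdot,\cdot\}$, and let $v_i^+$ and $v_i^-$ be unit vectors of
highest and lowest weight. Let $\epsilon$ be the sum of the negative simple
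root vectors. For $s\in\br$ and $H\in\fh_0$, define
\begin{equation*}
\tau_i(s,H)=\big\{\exp\big(s(\epsilon+H)\big)v_i^+,\,v_i^-\big\}.
\end{equation*}
The analytic part of the proof is the following statement.

\begin{theorem}\label{key}
For every solution $u$ of \eqref{Toda} there is $w_\infty\in\fh_0$, with
$\la\alpha_j,w_\infty\ra<0$ for all $j$, such that for $1\le i\le n$:
\begin{enumerate}
\item[(i)] $U_i=2(\gamma^i-\la\omega_i,w_0-w_\infty\ra)\log|z|+O(1)$ as
$z\to\infty$, and $\sigma_i(u)=2\la\omega_i,w_0-w_\infty\ra$;
\item[(ii)] $\tau_i(s,-w_\infty)=\tau_i(s,-w_0)$ for all $s\in\br$.
\end{enumerate}
\end{theorem}

The two sides of (ii) are the values at $\infty$ and at $0$ of one holomorphic
function on the Riemann sphere. This function is the highest-to-lowest matrix
coefficient of the parallel transport from $z$ to $e^sz$ for the flat Toda
connection. Letting $s\to+\infty$ in (ii) will give $w_\infty=\kappa w_0$.

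Several ingredients come from earlier work. The flat connection and its
holomorphic curves are classical \cite{LS}, and we take the connection in the
form of \cite[Section 4]{KLNW}. Part (i) is known, and the idea of reading
asymptotics from a holomorphic curve appears in \cite{Er,MSSX,LMN}; we include
a short proof. Applying Liouville's theorem to holomorphic invariants of a
solution is the strategy of \cite{LWY,KLNW}. Matrix coefficients of parallel
transport between extreme weight vectors are familiar in physics as Wilson
lines (see for example \cite{BHHK}). The reflection identity \eqref{reflect} is
the constant case of a gauge transformation of Miura opers \cite{MV}, and the
nonvanishing in Lemma \ref{growth} is a qualitative form of Kostant's result.
What is new, as far as we know, is the use of this two-point function in place
of the $W$-invariants, and the resulting passage to the masses through a growth
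rate.

As a by-product, the same function gives the representation formula
\cite[Theorem 1.5]{KLNW}, which we do not use for Theorem \ref{mainthm}. Let
$G$ be the simply connected complex group with Lie algebra $\fg$, and let
$N_\pm$ be its unipotent subgroups for the positive and negative roots.

\begin{theorem}\label{formula}
Let $\Phi:\bc\setminus\br_{\le0}\to N_-$ solve
$\Phi^{-1}\Phi_z=\sum_j z^{\gamma_j}e_{-\alpha_j}$ with $\Phi\to Id$ as
$z\to0$. For every solution of \eqref{Toda} there are $\Lambda\in\exp\fh_0$ and
$C\in N_-$ such that
\[
U_i(z)=-\log\|\Lambda C\Phi(z)v_i^+\|^2+2\gamma^i\log|z|,\qquad 1\le i\le n.
\]
\end{theorem}

In section 2 we deduce Theorems \ref{mainthm} and \ref{explicit} from Theorem
\ref{key}. Section 3 sets up the flat connection, and sections 4 and 5 prove
parts (i) and (ii) of Theorem \ref{key}. This finishes the proof of the main
theorem. Section 6 and the Appendix concern only Theorem \ref{formula}.

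\section{Proof of Theorem \ref{mainthm}}

Throughout this section we take Theorem \ref{key} as given.

\subsection{Notations}\label{notations}
Write $e_{\pm j}=e_{\pm\alpha_j}$ and $h_j$ for the Chevalley generators of
$\fg$. Thus $\epsilon=\sum_je_{-j}$, and for $H\in\fh_0$
\[
[e_j,e_{-k}]=\delta_{jk}h_j,\quad [H,e_{\pm j}]=\pm\la\alpha_j,H\ra e_{\pm j},
\quad \la\alpha_j,h_k\ra=a_{jk},\quad \la\omega_j,h_k\ra=\delta_{jk}.
\]
In particular $\omega_i=\sum_ja^{ij}\alpha_j$. The Weyl group is generated by
the reflections $r_jH=H-\la\alpha_j,H\ra h_j$, it preserves the pairing, and
$\kappa^2=1$. We call $H$ \emph{strictly dominant} if $\la\alpha_j,H\ra>0$ for
all $j$. The map $-\kappa$ preserves this property.

We use two standard facts about $V_i$ (see \cite[Chapters IV--VI]{Knapp}).
\begin{enumerate}
\item[(a)] $V_i$ is finite dimensional and is the sum of its weight spaces.
Each weight is $\omega_i$ minus a sum of simple roots. The highest weight
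$\omega_i$ and the lowest weight $\kappa\omega_i$ have multiplicity one, and
$e_jv_i^+=0=e_{-j}v_i^-$ for all $j$.
\item[(b)] $V_i$ has a Hermitian product $\{\cdot,\cdot\}$, linear in the first
variable, for which $e_j^*=e_{-j}$ and $H^*=H$ for $H\in\fh_0$.
\end{enumerate}
Elements of $\fg$ are regarded as operators on $V_i$. When $i$ is fixed, we
write $v^\pm$ for $v_i^\pm$.

\subsection{A supplementary lemma}

\begin{lemma}\label{growth}
For $H\in\fh_0$ we have $\tau_i(s,\kappa H)=\tau_i(s,H)$. If $H$ is strictly
dominant, then $e^{-s\la\omega_i,H\ra}\tau_i(s,H)$ has a finite nonzero limit
as $s\to+\infty$.
\end{lemma}

\begin{proof}
We have $[e_j,\epsilon+H]=h_j-\la\alpha_j,H\ra e_j$ and $[e_j,h_j]=-2e_j$, so
\begin{equation}\label{reflect}
\exp(ce_j)(\epsilon+H)\exp(-ce_j)=\epsilon+H+ch_j-c\big(\la\alpha_j,H\ra+c\big)e_j.
\end{equation}
For $c=-\la\alpha_j,H\ra$ the right side is $\epsilon+r_jH$. Writing $\kappa$
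as a product of the $r_j$, we obtain a product $B$ of operators $\exp(ce_j)$
such that
\begin{equation}\label{conj}
\epsilon+H=B(\epsilon+\kappa H)B^{-1},\qquad Bv^+=v^+,\qquad B^*v^-=v^-.
\end{equation}
The first assertion follows.

Now let $H$ be strictly dominant, and put $X=\epsilon+H$ and
$\lambda=\la\omega_i,H\ra$. Since $\epsilon$ lowers weights, $X$ is triangular
in a suitably ordered basis of weight vectors, with the same diagonal as $H$.
By (a), $\lambda$ is an algebraically simple eigenvalue of $X$, and all the
other eigenvalues are real and smaller. Hence the limit
\[
y=\lim_{s\to+\infty}e^{-s\lambda}\exp(sX)v^+
\]
exists and lies on the eigenline of $\lambda$. From $X^*v^+=\lambda v^+$ we get
$\{y,v^+\}=1$, so $y\neq0$.

On the other hand,
$(\epsilon+\kappa H)v^-=\la\kappa\omega_i,\kappa H\ra v^-=\lambda v^-$. By
\eqref{conj}, the eigenline is therefore spanned by $Bv^-$. So $y=bBv^-$ with
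$b\ne0$, and the limit in question is $\{y,v^-\}=b\{v^-,B^*v^-\}=b$.
\end{proof}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{key}(ii) and Lemma \ref{growth},
\[
\tau_i(s,-w_\infty)=\tau_i(s,-w_0)=\tau_i(s,-\kappa w_0).
\]
Both $-w_\infty$ and $-\kappa w_0$ are strictly dominant. Comparing the growth
rates as $s\to+\infty$, given by Lemma \ref{growth}, we find
$\la\omega_i,w_\infty\ra=\la\omega_i,\kappa w_0\ra=\la\kappa\omega_i,w_0\ra$.
Theorem \ref{key}(i) now becomes \eqref{asymp} and \eqref{mass}. By (a),
$\omega_i-\kappa\omega_i$ is a sum of simple roots. Hence
$\la\omega_i-\kappa\omega_i,w_0\ra$ is an integer when all the $\gamma_j$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We have $\la\alpha_j-\kappa\alpha_j,w_0\ra=2+\gamma_j+\gamma_{j^*}$. Insert
$\omega_i=\sum_ja^{ij}\alpha_j$ in \eqref{mass}, and apply the Cartan matrix to
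\eqref{asymp}.
\end{proof}

\section{The flat connection on the cylinder}

Fix a solution $u$ and an index $i$. By elliptic regularity, $u$ is smooth away
from $0$. Put $z=e^\zeta$ with $\zeta=t+\ii\,\theta$, and define
$\phi:\bc\to\fh_0$ by
\begin{equation}\label{defphi}
\phi(\zeta)=2tw_0+\sum_{j=1}^n\big(U_j(e^\zeta)-2\gamma^jt\big)h_j .
\end{equation}
Then $\phi$ has period $2\pi\ii$, and $\phi=2tw_0+O(1)$ as $t\to-\infty$. We
write $\phi_j=\la\alpha_j,\phi\ra=u_j(e^\zeta)+2t$. Since
$U_{j,z\bar z}=-e^{u_j}$ away from $0$, the system \eqref{Toda} becomes
\begin{equation}\label{cyl}
\phi_{\zeta\bar\zeta}+\sum_{j=1}^n e^{\phi_j}h_j=0,\qquad
\int_{\br}\int_0^{2\pi}e^{\phi_j}\,d\theta\,dt=\frac\pi2\,\sigma_j(u).
\end{equation}
Set
\begin{equation*}
P=\epsilon-\phi_\zeta,\qquad Q=-\sum_{j=1}^n e^{\phi_j}e_j .
\end{equation*}
By (a) and (b), we have $Qv^+=0$ and $Q^*v^-=0$.

\begin{lemma}\label{frame}
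There are a smooth map $\Psi:\bc\to GL(V_i)$ and a unitary operator $M$ such
that
\begin{equation}\label{linear}
\Psi_\zeta=\Psi P,\qquad \Psi_{\bar\zeta}=\Psi Q,\qquad
\Psi^*\Psi=\exp(-\phi),\qquad \Psi(\zeta+2\pi\ii)=M\Psi(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We have $[P,Q]=\sum_je^{\phi_j}(h_j+\phi_{j,\zeta}\,e_j)$, so by \eqref{cyl}
\[
Q_\zeta-P_{\bar\zeta}+[P,Q]=\phi_{\zeta\bar\zeta}+\sum_je^{\phi_j}h_j=0.
\]
By the Frobenius theorem, the first two equations in \eqref{linear} have a
unique invertible solution on $\bc$ with $\Psi(0)=\exp(-\phi(0)/2)$.

The operator $S=(\Psi^*)^{-1}\exp(-\phi)\Psi^{-1}$ satisfies
\[
S_\zeta=-(\Psi^*)^{-1}\big(Q^*\exp(-\phi)+\exp(-\phi)\,\epsilon\big)\Psi^{-1}=0,
\]
because $\exp(-\phi)\,\epsilon\,\exp(\phi)=\sum_je^{\phi_j}e_{-j}=-Q^*$. As $S$
is Hermitian, also $S_{\bar\zeta}=0$. Thus $S=S(0)=Id$, which is the third
equation.

Since $P$ and $Q$ are periodic, $M=\Psi(\zeta+2\pi\ii)\Psi(\zeta)^{-1}$ is
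constant. Since $\Psi^*\Psi$ is periodic, $M^*M=Id$.
\end{proof}

It follows that $F=\Psi v^+:\bc\to V_i$ is holomorphic, with
\begin{equation}\label{curve}
\log\|F\|^2=-\la\omega_i,\phi\ra,\qquad F(\zeta+2\pi\ii)=MF(\zeta).
\end{equation}

\section{Applying the finite integral condition}

\begin{proposition}\label{ends}
There are $H_+,H_-\in\fh_0$ such that, uniformly in $\theta$,
\begin{equation}\label{limits}
\phi=2tH_\pm+O(1),\qquad \phi_\zeta\to H_\pm,\qquad e^{\phi_j}\to0
\qquad\text{as } t\to\pm\infty .
\end{equation}
Moreover $H_-=w_0$, the element $-H_+$ is strictly dominant, and
$\sum_j\sigma_j(u)h_j=2(H_--H_+)$.
\end{proposition}

\begin{proof}
We first bound $F$. Let $m(t)$ be the mean of $\phi$ over $0\le\theta\le2\pi$.
By \eqref{cyl}, $m''=-\frac2\pi\sum_j\big(\int_0^{2\pi}e^{\phi_j}d\theta\big)h_j$
is integrable, and
\begin{equation}\label{flux}
\int_\br m''\,dt=-\sum_j\sigma_j(u)h_j .
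\end{equation}
In particular $m(t)=O(1+|t|)$. Since $|\phi_j|\le e^{\phi_j}-\phi_j$, it
follows that
\[
\int_{t-1}^{t+1}\!\int_0^{2\pi}|\phi_j|\,d\theta\,dt'
\le\frac\pi2\sigma_j(u)-2\pi\int_{t-1}^{t+1}\la\alpha_j,m(t')\ra\,dt'=O(1+|t|).
\]
The function $\log\|F\|^2=-\sum_ja^{ij}\phi_j$ is subharmonic, as its Laplacian
is $4e^{\phi_i}$. The mean value inequality on the unit disc about $\zeta$
therefore gives
\[
\log\|F(\zeta)\|^2\le C(1+|t|).
\]

Now diagonalize the unitary operator $M$. A coordinate $F_k$ of $F$ in an
eigenbasis satisfies $F_k(\zeta+2\pi\ii)=e^{2\pi\ii\,b}F_k(\zeta)$ for some
real $b$. Then $e^{-b\zeta}F_k$ is a holomorphic function of $z\ne0$ with
polynomial growth at $0$ and $\infty$, hence a Laurent polynomial. Consequently
$F$ is a finite sum
\[
F(\zeta)=\sum_a e^{a\zeta}c_a,\qquad a\in\br,\quad 0\neq c_a\in V_i .
\]
Let $a_+$ and $a_-$ be its largest and smallest exponents. As $t\to\pm\infty$,
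we have $e^{-a_\pm\zeta}F\to c_{a_\pm}$ and
$e^{-a_\pm\zeta}F'\to a_\pm c_{a_\pm}$, uniformly in $\theta$. By
\eqref{curve},
\[
-\la\omega_i,\phi\ra=2a_\pm t+O(1),\qquad
-\la\omega_i,\phi_\zeta\ra=\frac{\{F',F\}}{\|F\|^2}\to a_\pm .
\]
We do this for each $i$ and define $H_\pm$ by $\la\omega_i,H_\pm\ra=-a_\pm$.
This proves the first two statements in \eqref{limits}.

The condition at the origin gives $H_-=w_0$, and the integrability of
$e^{\phi_j}$ forces $\la\alpha_j,H_+\ra<0$. Hence $e^{\phi_j}\to0$ at both
ends. Finally, $\phi_t=\phi_\zeta+\phi_{\bar\zeta}\to2H_\pm$ gives
$m'\to2H_\pm$, and the last assertion follows from \eqref{flux}.
\end{proof}

\section{The two-point invariant}

For $s\in\br$ let $R(\zeta,s)=\Psi(\zeta)^{-1}\Psi(\zeta+s)$, and define
\begin{equation*}
T_s(\zeta)=\{R(\zeta,s)v^+,v^-\}.
\end{equation*}

\begin{proposition}\label{twopoint}
For all $\zeta\in\bc$ and $s\in\br$, we have
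$T_s(\zeta)=\tau_i(s,-H_+)=\tau_i(s,-H_-)$.
\end{proposition}

\begin{proof}
Fix $s$. By \eqref{linear}, $R_{\bar\zeta}=-Q(\zeta)R+R\,Q(\zeta+s)$. Since
$Qv^+=0$ and $Q^*v^-=0$, the function $T_s$ is holomorphic. The factor $M$
cancels in $R$, so $T_s$ has period $2\pi\ii$. It is thus a holomorphic
function of $z\in\bc\setminus\{0\}$.

In its second variable, $R$ solves the linear ordinary differential equation
\[
\partial_sR(\zeta,s)=R(\zeta,s)\,(P+Q)(\zeta+s),\qquad R(\zeta,0)=Id .
\]
By \eqref{limits}, $P+Q\to\epsilon-H_\pm$ as $t\to\pm\infty$, uniformly in
$\theta$. On a bounded interval the solution depends continuously on the
coefficients, so $R(\zeta,s)\to\exp(s(\epsilon-H_\pm))$, uniformly in $\theta$.
Hence $T_s$ tends to $\tau_i(s,-H_+)$ as $z\to\infty$ and to $\tau_i(s,-H_-)$
as $z\to0$. By Liouville's theorem it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
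Take $w_\infty=H_+$ and recall that $H_-=w_0$. By \eqref{defphi},
\begin{equation}\label{back}
U_i=\la\omega_i,\phi\ra+2\big(\gamma^i-\la\omega_i,w_0\ra\big)\log|z| .
\end{equation}
So (i) follows from Proposition \ref{ends}, and (ii) from Proposition
\ref{twopoint}.
\end{proof}

The proof of Theorems \ref{mainthm} and \ref{explicit} is now complete.

\begin{remark}
For the Liouville equation with developing map $f(\zeta)$, the function $T_s$
is, up to a constant factor,
\[
\frac{f(\zeta+s)-f(\zeta)}{\sqrt{f'(\zeta)f'(\zeta+s)}} .
\]
The coefficient of $s^3$ is a multiple of the Schwarzian derivative, which is
the $W$-invariant in this case. Proposition \ref{twopoint} says that the
quotient equals $\frac2\mu\sinh\frac{\mu s}2$ with $\mu=1+\gamma$. Our proof
looks at $s\to+\infty$ instead of $s\to0$.
\end{remark}

\section{The representation formula}

\begin{proof}[Proof of Theorem \ref{formula}]
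The first two equations in \eqref{linear} can be solved in $G$, with the same
initial value, so a single map $\Psi:\bc\to G$ serves for all the $V_i$. Let
$\dot\kappa\in G$ represent $\kappa$, and for real $s$ put
\[
g_1(s)=\dot\kappa\,\Psi(0)^{-1}\Psi(s),\qquad
g_2(s)=\dot\kappa\exp\big(s(\epsilon-w_0)\big).
\]
The element $\dot\kappa$ permutes the weight spaces and exchanges the lines of
$v_i^+$ and $v_i^-$. So Proposition \ref{twopoint} gives constants $c_i\ne0$
with
\[
\{g_1v_i^+,v_i^+\}=\{g_2v_i^+,v_i^+\}=c_i\,\tau_i(s,-w_0),\qquad 1\le i\le n.
\]
By Lemma \ref{growth}, these numbers are nonzero for large $s$. For such $s$
there are Gauss decompositions $g_k=L_kDB_k$, with $L_k\in N_-$, $B_k\in N_+$
and the same Cartan factor $D$ (see the Appendix).

Both $g_k^{-1}g_k'$ lie in $\epsilon+\fh+\fn_+$, a set which is invariant under
conjugation by $N_+$. Conjugating by $B_k$ and taking components in $\fn_-$, we
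get $L_k^{-1}L_k'=D\epsilon D^{-1}$ for $k=1,2$. Hence $L_1L_2^{-1}$ is
constant. As $B_kv_i^+=v_i^+$, there is $g\in G$, independent of $i$, such that
\[
\Psi(\zeta)v_i^+=g\exp\big(\zeta(\epsilon-w_0)\big)v_i^+
\]
for large real $\zeta$. Both sides are entire, so this holds for all $\zeta$.

On the strip $|\theta|<\pi$, the map $Y=\Phi(e^\zeta)\exp(-\zeta w_0)$
satisfies $Y^{-1}Y_\zeta=\epsilon-w_0$. After changing the constant $g$, we
therefore have $\Psi(\zeta)v_i^+=e^{-\zeta\la\omega_i,w_0\ra}g\Phi(z)v_i^+$.
Now \eqref{curve} and \eqref{back} give
$U_i=-\log\|g\Phi v_i^+\|^2+2\gamma^i\log|z|$. By the Iwasawa decomposition we
may replace $g$ by $\Lambda C$.
\end{proof}

\appendix
\section{Background on Lie groups}

The following two facts are used only in section 6. Here
$\fg=\fn_-\oplus\fh\oplus\fn_+$ is the triangular decomposition, and
$\mathcal H=\exp\fh\subset G$.

\subsection{Gauss decomposition}
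An element $g\in G$ can be written as $LDB$ with $L\in N_-$, $D\in\mathcal H$
and $B\in N_+$ if and only if $\{gv_i^+,v_i^+\}\ne0$ for all $i$. The factors
are unique and depend holomorphically on $g$, and $D$ is determined by these
$n$ numbers \cite[Sections 1 and 2]{FZ}.

\subsection{Iwasawa decomposition}
Every $g\in G$ can be written as $k\Lambda C$, where $\Lambda\in\exp\fh_0$,
$C\in N_-$, and $k$ lies in the maximal compact subgroup, which acts unitarily
on each $V_i$ \cite[Theorem 6.46]{Knapp}.

\end{document}
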